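\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vv}{\vec{\mathbf{v}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Coarsening in a mixture model]{Phase separation and coarsening in a mixture model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Cahn-Hilliard-Hele-Shaw system in a rectangle or a box, driven by a random mass source whose amplitude tends to zero. For arbitrary data with finite energy and for weak solutions in 2D and 3D, we prove that the expected interfacial energy per unit volume, averaged over $[T,2T]$, is at most $C/\log T$. The constant is the same for all domains whose sides exceed $T$. This is a lower bound on the rate of coarsening, opposite in direction to the bound of Kohn and Otto. The source may decay like $t^{-p}$ for any $0<p<1$, and like $\exp(-t^{\alpha})$ with small $\alpha$ in the absence of flow. We also show that a mixture in the spinodal region separates into the two pure phases.
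\end{abstract}

\maketitle

\section{Introduction}

Two populations of cells with different adhesion sort themselves into separate regions, and these regions then grow. Continuum models of solid tumors describe this process by coupling the Cahn-Hilliard equation to Darcy's law \cite{WLFC,LTZ}. With the interface thickness as the unit of length, the equations read
\begin{equation}\label{e11}
\left\{
\begin{aligned}
&\phi_t+\vv\cdot\nabla\phi=\Delta\mu+S,\quad \mathbf{x}\in\Omega,\ t>0,\\
&\mu=F'(\phi)-\Delta\phi,\\
&\vv=-\nabla P+\gamma\mu\nabla\phi,\qquad \nabla\cdot\vv=0.
\end{aligned}
\right.
\end{equation}
Here $\phi$ is the order parameter, $\mu$ the chemical potential, $\vv$ the velocity, $P$ the pressure and $\gamma\ge0$ the adhesion constant. The source $S$ converts one phase into the other. For $\gamma=0$ we have $\vv=0$, and \eqref{e11} is the Cahn-Hilliard equation. We take $\Omega=\prod_{i=1}^d(0,L_i)$ with $d\in\{2,3\}$ and $L:=\min_iL_i\ge2$, and impose
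\begin{equation}\label{e12}
\phi|_{t=0}=\phi^0,\qquad
\vv\cdot\mathbf{n}=\nabla\phi\cdot\mathbf{n}=\nabla\mu\cdot\mathbf{n}=0\ \text{ on }\partial\Omega.
\end{equation}
The potential is assumed to satisfy
\begin{equation}\label{F}
F\in C^3(\mathbb{R}),\quad F\ge0,\quad F'(s)=as+h(s)\ \text{ with } a>0 \text{ and } h,h',h''\text{ bounded}.
\end{equation}
The main example is $\frac14(s^2-1)^2$, continued with quadratic growth outside an arbitrarily large interval, in the manner of \cite{CM}.

For the quartic potential and $S=0$, Lowengrub, Titi and Zhao \cite{LTZ} proved well-posedness, global in 2D and local in 3D. They showed that $\phi$ tends to its mean $\bar\phi$ if the data are near a constant outside the spinodal region $\{F''<0\}$, or if the rectangle is small. They asked what happens in the spinodal region. Well-posedness has since been treated in greater generality \cite{WZ,GGW,Gi}, and convergence to some steady state in a fixed domain is known \cite{WW,GGW}; see \cite{GOPW} for recent work on weak solutions of a related system. These results do not say that the limit is coarse, and their constants depend on the domain.

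Coarsening is a property of large systems, so the estimates one wants are independent of $\Omega$. The energy per unit volume is the reciprocal of a typical length of the pattern. Kohn and Otto \cite{KO} proved for the Cahn-Hilliard model that this length grows at most like $t^{1/3}$ in a time-averaged sense; see \cite{CNO,OSS} for off-critical mixtures and for mixtures with flow. The opposite inequality cannot hold for all solutions of the unforced equation, because there are fine periodic steady states. These states are unstable, so one expects coarsening once some randomness is present. In dimension two or three we know of no earlier result, uniform in the volume, which shows that the length tends to infinity.

We prove such a result when the randomness is a source that dies out in time. Let $e_k$ be the $L^2$-normalized Neumann eigenfunctions of $-\Delta$, with eigenvalues $0=\kappa_0<\kappa_1\le\cdots$. Let $g_{n,k}$ be independent standard normal variables, and set
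\begin{equation}\label{S}
S(\cdot,t)=\sigma_n\zeta_n\ \text{ for } n-1\le t<n,\qquad
\zeta_n=\sum_{k\ge1}\frac{\sqrt{\kappa_k}}{(1+\kappa_k)^2}\,g_{n,k}e_k .
\end{equation}
This is a smoothed form of the mass-conserving noise of Cook \cite{Cook}.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\Omega)$, and $s_-=\max\{-s,0\}$. We write
$$
E(\phi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+F(\phi)\Big)d\mathbf{x},\qquad
\langle f\rangle=\E\,\frac1{|\Omega|}\int_\Omega f\,d\mathbf{x}.
$$
The data may be deterministic or random, and are only assumed to satisfy $\E E(\phi^0)\le E_0|\Omega|$. The letters $c,C$ denote positive constants which may depend on $F,\gamma,E_0$ and on the parameters $\sigma,p,\alpha$ below. They never depend on $\Omega$, on time, or on the solution.

Our first theorem says that coarsening does not stop.

\begin{theorem}[2D $\&$ 3D Coarsening]\label{T1}
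Let $\gamma\ge0$ and $\sigma_n=\sigma n^{-p}$, where $\sigma>0$ and $0<p<1$. Then every weak solution of \eqref{e11}--\eqref{e12}, see Definition \ref{D}, satisfies
\begin{equation}\label{main}
\frac1T\int_T^{2T}\big\langle|\nabla\phi|^2+\big(F''(\phi)_-\big)^3\big\rangle\,dt
\le\frac{C}{\log\min\{T,L\}},\qquad\forall\ T\ge2.
\end{equation}
\end{theorem}

The first term in \eqref{main} is the interfacial energy, so the length of the pattern is at least $c\log T$ when $L\ge T$. The second term controls the part of the domain where $\phi$ is in the spinodal region. Without flow, the source can be smaller than every power of $t$.

\begin{theorem}[2D $\&$ 3D Coarsening for stretched exponential sources]\label{T2}
Let $\gamma=0$ and $\sigma_n=\sigma\exp(-n^\alpha)$, where $\sigma>0$ and $0<\alpha\le1/300$. Then \eqref{main} holds.
\end{theorem}

The last theorem concerns the question raised in \cite{LTZ}.

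\begin{theorem}[2D $\&$ 3D Long time behavior in the spinodal region]\label{T3}
Assume the conditions of Theorem \ref{T1} with $p>1/2$, or those of Theorem \ref{T2}. Let $F(s)=\frac14(s^2-1)^2$ on $[-2,2]$ and $F''>0$ elsewhere. Fix a number $\bar\phi$ with $|\bar\phi|<\sqrt3/3$, and let $\phi^0=\bar\phi+\nabla\cdot X^0$ with $\langle|X^0|^2\rangle\le E_0$. Then
$$
\lim_{T\to\infty}\ \frac1{\log T}\int_1^T\big\langle\,\big||\phi|-1\big|\,\big\rangle\,\frac{dt}{t}=0,
$$
uniformly over all domains with $L\ge T$, all such data and all weak solutions.
\end{theorem}

\begin{remark}
For $p>1/2$ the expected total work of the source per unit volume is bounded, and it tends to zero with $\sigma$. The theorems do not rely on regularity or uniqueness for the system with flow. We expect that the logarithm cannot be improved for general data, since flat layers move exponentially slowly \cite{BX}, but we do not prove this.
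\end{remark}

The proofs have two parts. First, a state with interfacial density larger than $C/\ell$ either dissipates energy at a rate $e^{-C\ell}$ per unit volume, or has a positive density of unstable directions with growth rate at least $e^{-C\ell}$. Here we use the quotient of $\partial_j\phi$ by a positive eigenfunction, as in \cite{BCN,AC}. The qualitative fact that bounded stable entire solutions have zero mean Dirichlet energy is, as far as we recall, due to Villegas. Second, a slowly moving solution cannot keep a positive density of unstable directions. In finite dimensions, avoidance of unstable points under vanishing noise goes back to Pemantle \cite{Pem}, and the comparison of two realizations in Section 6 is related to \cite{Jin}.

The main difficulty is that the dissipation is small only on average. In a large domain there may be rare places where the solution moves fast or is singular. For Theorem \ref{T1} we test the equation with a bounded function built from the noise, so that errors need only be small in $L^1$. This function is obtained by projecting a Gaussian vector onto a convex body, a device from discrepancy theory \cite{Rot}. For Theorem \ref{T2} we describe the rare places by finitely many local averages, in the spirit of determining volume elements \cite{JT}.

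Section 2 collects preliminaries and Section 3 contains the lower order estimates. In Section 4 we count unstable directions. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 5, 6 and 7.

\section{Preliminaries and functional setting}

Let $\mathbf{P}$ be the Helmholtz-Leray projection and $\G=(a-\Delta)^{-1}$, with Neumann conditions. Reflection in the faces of $\Omega$ turns $\mathbf P$ into the periodic projection, and $\G$ into convolution with a kernel in $W^{1,1}(\mathbb{R}^d)$. Hence the following hold with constants independent of $\Omega$:
\begin{itemize}
\item $\G$ maps $L^2$ to $H^2$, and $L^\infty$ to $W^{1,\infty}$;
\item $\|\nabla^2\G f\|_{L^6(q)}\le C\|f\|_{L^\infty}$ for each box $q\subset\Omega$ with sides in $[1,2]$;
\item $\mathbf P$ is bounded in the $W^{1,6}$ norm on fields tangent to $\partial\Omega$;
\item $H^2\subset W^{1,6}\subset C^{1/2}$.
\end{itemize}
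For $f$ of mean zero we write $\|f\|_{-1}=\|\nabla\Delta^{-1}f\|$. Counting eigenvalues gives
\begin{equation}\label{e21}
\E\big(\|\zeta_n\|^2+\|\zeta_n\|_{-1}^2\big)=\sum_{k\ge1}(1+\kappa_k)^{-3}\le C|\Omega|.
\end{equation}

We need three facts about Gaussian vectors.

\begin{lemma}\label{L21}
Let $G$ be a standard Gaussian vector in a finite-dimensional Euclidean space.
\begin{itemize}
\item[(I)] If $\mathcal C_1,\dots,\mathcal C_m$ are closed, convex and symmetric about $0$, then $\PP(G\in\bigcap\mathcal C_i)\ge\prod\PP(G\in\mathcal C_i)$.
\item[(II)] For every closed set $\mathcal C$, $\E\exp(\operatorname{dist}(G,\mathcal C)^2/4)\le1/\PP(G\in\mathcal C)$.
\item[(III)] If $q$ is a box with sides in $[1,2]$ and $f$ is a linear map into $C^{1/2}(\bar q)$ of norm $B$, then $\E\sup_q|f[G]|\le CB$.
\end{itemize}
\end{lemma}

Part (I) is Royen's theorem \cite{Roy} and (II) is in \cite{Mau}. For (III), we have $\E|f[G](\mathbf x)|^{12}\le CB^{12}$ and $\E|f[G](\mathbf x)-f[G](\mathbf y)|^{12}\le CB^{12}|\mathbf x-\mathbf y|^6$. These bound the twelfth moment of the norm in $W^{1/3,12}(q)\subset L^\infty(q)$.

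\begin{definition}\label{D}
A weak solution is a process $\phi$ with the following properties.

\textup{(i)} Almost surely, $\phi$ is weakly continuous in $H^1$, $\phi(0)=\phi^0$, $\phi\in L^2_{loc}([0,\infty);H^3)$ and $\nabla\phi\cdot\mathbf n=0$ on $\partial\Omega$. With $\mu=F'(\phi)-\Delta\phi$ and $\vv=\gamma\mathbf P(\mu\nabla\phi)\in L^2_{loc}([0,\infty);L^2)$,
$$
\frac{d}{dt}(\phi,\xi)+(\vv\cdot\nabla\phi,\xi)+(\nabla\mu,\nabla\xi)=(S,\xi),\qquad\forall\ \xi\in H^2.
$$

\textup{(ii)} Almost surely, for all $t\ge0$ (the term with $\gamma^{-1}$ is omitted if $\gamma=0$),
$$
E(\phi(t))+\int_0^t\big(\|\nabla\mu\|^2+\gamma^{-1}\|\vv\|^2\big)ds\le E(\phi^0)+\int_0^t(\mu,S)\,ds .
$$

\textup{(iii)} For every $n\ge0$, $\zeta_{n+1}$ is independent of $\mathcal F_n=\sigma(\phi|_{[0,n]},\zeta_1,\dots,\zeta_n)$.
\end{definition}

Such solutions exist by the usual construction. On each unit interval the Galerkin method gives a solution with the energy inequality, cf.\ \cite{FW}. The set of these solutions is compact and depends upper semicontinuously on the datum and the source in $H^1\times L^2$. One takes a Borel selection and concatenates. For $\gamma=0$ the solution is unique, because $F'$ is Lipschitz.

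\section{Lower order estimates in 2D and 3D}

{\bf Step 1.} Put $D=\|\nabla\mu\|^2+\|\vv\|^2$. Since $(\mu,S)\le\frac12\|\nabla\mu\|^2+\frac12\|S\|_{-1}^2$ and $F(s)\ge cs^2-C$, the energy inequality and \eqref{e21} give
\begin{equation}\label{e31}
\E\|\phi(t)\|_{H^1}^2+\E\int_0^t\big(D+\|S\|^2+\|S\|_{-1}^2\big)ds\le C|\Omega|\Big(1+\sum_{n\le t+1}\sigma_n^2\Big).
\end{equation}
We shall use the notation
$$
\mathcal D_T=\frac1{T|\Omega|}\,\E\int_0^{4T}\big(D+\|S\|^2\big)dt .
$$
Thus $\mathcal D_T\le CT^{-\min\{1,2p\}}\log T$ in Theorem \ref{T1}, and $\mathcal D_T\le C/T$ in Theorem \ref{T2}.

{\bf Step 2.} The definition of $\mu$ reads $(a-\Delta)\phi=\mu-h(\phi)$. Therefore
$$
\phi=\phi^\flat+\phi^\sharp,\qquad \phi^\flat=-\G h(\phi),\qquad\phi^\sharp=\G\mu,
$$
where the first part is bounded and the second varies slowly:
\begin{equation}\label{e32}
\|\phi^\flat\|_{W^{1,\infty}}\le C,\qquad \|\nabla\phi^\sharp\|+\|\nabla^2\phi^\sharp\|\le C\|\nabla\mu\|.
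\end{equation}
In particular,
\begin{equation}\label{e33}
\|\nabla\phi\|^2\le C|\Omega|+C\|\nabla\mu\|^2 .
\end{equation}

{\bf Step 3.} We measure the displacement of the solution by
$$
\I(w)=\int_\Omega\min\{w^2,|w|\}\,d\mathbf x,\qquad\text{so that}\quad \I(f+g)\le4\|f\|^2+2\|g\|_{L^1}.
$$
Let $t_0<t$, $u=\phi(t_0)$ and $w=\phi(t)-u$. As $h$ is bounded and Lipschitz,
\begin{equation}\label{e34}
\|\phi^\flat(t)-u^\flat\|_{H^1}^2\le C\|h(\phi(t))-h(u)\|^2\le C\I(w).
\end{equation}
The equation gives $w=\nabla\cdot J+f_1+f_2$ in the weak sense, with
$$
J=\int_{t_0}^t(\nabla\mu-\phi^\flat\vv)\,ds,\qquad f_1=\int_{t_0}^tS\,ds,\qquad f_2=-\int_{t_0}^t\vv\cdot\nabla\phi^\sharp\,ds .
$$
By \eqref{e32}, $\|J\|^2+\|f_1\|^2\le C(t-t_0)\int_{t_0}^t(D+\|S\|^2)$ and $\|f_2\|_{L^1}\le C\int_{t_0}^tD$. Write $w=e^{r\Delta}w+(w-e^{r\Delta}w)$ with $0<r<1$. Then
$$
\I(w)\le Cr^{-1}\|J\|^2+C\|f_1\|^2+2\|f_2\|_{L^1}+Cr\|\nabla w\|^2 .
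$$
By \eqref{e32} and \eqref{e34}, $\|\nabla w\|^2\le C(\I(w)+D(t)+D(t_0))$. Fixing $r$ small, we obtain
$$
\I(\phi(t)-\phi(t_0))\le C\Big(D(t)+D(t_0)+(1+t-t_0)\int_{t_0}^t(D+\|S\|^2)\,ds\Big).
$$
Let $n=\lceil t_0\rceil$ and $1\le\tau\le T$. Integration in $t$ and $t_0$ yields
\begin{equation}\label{e35}
\frac1T\int_T^{2T}\E\int_n^{n+\tau}\big(\I(\phi(t)-\phi(t_0))+D(t)\big)\,dt\,dt_0\le C\tau^3\mathcal D_T|\Omega| .
\end{equation}

\section{Unstable directions}

This section is deterministic. Fix $u\in H^3$ with $\nabla u\cdot\mathbf n=0$, and put
$$
\mu_0=F'(u)-\Delta u,\qquad U=u^\flat,\qquad H=-\Delta+F''(u).
$$
For $\xi\in H^1$ define, with Neumann conditions,
$$
Y[\xi]=\mathbf P(\xi\nabla U)=-\mathbf P(U\nabla\xi),\qquad \A\xi=-\Delta\xi+\gamma Y[\xi]\cdot\nabla U .
$$
The operator $\A$ is symmetric, and by \eqref{e32}
$$
\|\nabla\xi\|^2\le|\xi|_\A^2:=(\A\xi,\xi)=\|\nabla\xi\|^2+\gamma\|Y[\xi]\|^2\le C\|\nabla\xi\|^2 .
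$$
On functions of mean zero, diagonalize the form $(H\eta,\eta)$ with respect to $(\A^{-1}\eta,\eta)$. The spectrum is discrete, and we call the negatives of the eigenvalues the growth rates $\lambda_i$. If $\lambda_i>0$, a suitable choice of the additive constant in $\xi_i$ gives
$$
\eta_i=\A\xi_i,\qquad H\eta_i=-\lambda_i\xi_i,\qquad(\A\xi_i,\xi_j)=\delta_{ij}.
$$
For $0<\lambda\le1$ let $\U$ be the span of the $\xi_i$ with $\lambda_i\ge\lambda$, and let $N(u,\lambda)=\dim\U$. Define $\Lambda$ on $\U$ by $\Lambda\xi_i=\lambda_i\xi_i$, so that $H\A\xi=-\Lambda\xi$.

\begin{lemma}\label{L41}
We have $N(u,\lambda)\le C|\Omega|$ and $\lambda\le\Lambda\le C$. For $\xi\in\U$ and $\eta=\A\xi$,
$$
\|\eta\|_{H^2}+\|\Delta\xi\|\le C|\xi|_\A,\qquad
\|\xi\|_{H^2}+\|Y[\xi]\|_{W^{1,6}}\le C\lambda^{-1}|\xi|_\A .
$$
\end{lemma}

\begin{proof}
From $(H\eta,\eta)\le0$ we get $\|\nabla\eta\|\le C\|\eta\|$. By the min-max principle, $N$ is at most the number of $\kappa_k\le C$, which is at most $C|\Omega|$. Next, $\|\eta\|^2=(\A\xi,\eta)\le C|\xi|_\A\|\nabla\eta\|$, so $\|\eta\|_{H^1}\le C|\xi|_\A$ and $\lambda_i=-(H\eta_i,\eta_i)\le C$. Moreover,
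$$
\|\Lambda\xi\|^2=-(H\eta,\Lambda\xi)\le C|\xi|_\A\big(\|\Lambda\xi\|+|\xi|_\A\big).
$$
Hence $\|\Lambda\xi\|\le C|\xi|_\A$. Applying this to $\Lambda^{-1}\xi$ gives $\|\xi\|\le C\lambda^{-1}|\xi|_\A$. The second derivatives are bounded by the equations $\Delta\eta=F''(u)\eta+\Lambda\xi$ and $\Delta\xi=\gamma Y[\xi]\cdot\nabla U-\eta$. Finally, summing over boxes with sides in $[1,2]$ gives $\|\xi\nabla U\|_{W^{1,6}}\le C\|\xi\|_{H^2}$, which bounds $Y[\xi]$.
\end{proof}

The next lemma is the source of the logarithm in \eqref{main}.

\begin{lemma}\label{L42}
There is a constant $C_0$ such that, for every integer $\ell\ge3$ with $e^{C_0\ell}\le L$,
$$
\int_\Omega\Big(|\nabla u|^2+\big(F''(u)_-\big)^3\Big)d\mathbf x\le\frac{C|\Omega|}{\ell}+e^{C_0\ell}\Big(\|\nabla\mu_0\|^2+N(u,e^{-C_0\ell})\Big).
$$
\end{lemma}

\begin{proof}
Let $\delta=e^{-C_1\ell}$ and $R=\ell^2\lceil\delta^{-1}\rceil$. The constant $C_1$ is fixed in Step 2, and $C_0$ is then taken large.

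{\bf Step 1.} Place in $\Omega$ a maximal grid of disjoint cubes of side $\ell R$, called blocks. Divide each block into cubes $Q$ of side $R$. Call $Q$ unstable if the first Dirichlet eigenvalue of $H$ in $Q$ is less than $-\delta$, and stable otherwise.

Suppose a block contains two unstable cubes. A combination of their eigenfunctions has mean zero and satisfies $(H\psi,\psi)\le-\delta\|\psi\|^2$. Choose one such function in every such block. Any $\psi$ in their span satisfies the same inequality. By Poincar\'e's inequality in each block, it also satisfies
$$
(\A^{-1}\psi,\psi)\le\|\psi\|_{-1}^2\le C(\ell R)^2\|\psi\|^2 .
$$
By the min-max principle, the number of these blocks is at most $N:=N(u,e^{-C_0\ell})$.

Let $Q'\subset Q$ be the concentric cube at distance $R/\ell$ from $\partial Q$, and let $\Omega'$ be the union of the $Q'$ over the stable cubes. Since $L\ge\ell^2R$, we conclude that
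\begin{equation}\label{e41}
|\Omega\setminus\Omega'|\le C|\Omega|/\ell+(\ell R)^dN .
\end{equation}

{\bf Step 2.} Let $Q$ be stable. Let $\psi>0$ be its first eigenfunction, with eigenvalue $\nu\in[-\delta,C]$. Take $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, $\chi=1$ on $Q'$ and $|\nabla\chi|\le C\delta$. The function $f=\partial_ju$ solves $Hf=\partial_j\mu_0$. Hence
\begin{equation}\label{e42}
\begin{aligned}
\int_Q\psi^2\Big|\nabla\frac{\chi f}{\psi}\Big|^2
&=\big((H-\nu)(\chi f),\chi f\big)
\le\int_Q\Big(\chi^2f\,\partial_j\mu_0+(|\nabla\chi|^2+\delta)f^2\Big)\\
&\le C\delta\int_Q|\nabla u|^2+\delta^{-1}\int_Q|\nabla\mu_0|^2 .
\end{aligned}
\end{equation}
Divide $Q'$ into cubes $q$ of side $\ell$. Harnack's inequality along a chain of unit balls gives $\sup_q\psi\le e^{C_2\ell}\inf_q\psi$, where $C_2$ depends only on $F$. By Poincar\'e's inequality there is a number $c_q$ such that
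$$
\int_q|f-c_q\psi|^2\le C\ell^2e^{2C_2\ell}\int_q\psi^2\Big|\nabla\frac f\psi\Big|^2 .
$$
Put $r_q=\partial_jU-c_q\psi=(f-c_q\psi)-\partial_ju^\sharp$. Since $c_q\psi$ has one sign and $U$ is bounded,
$$
\int_q|\partial_jU|\le\Big|\int_q\partial_jU\Big|+2\int_q|r_q|\le\frac{C|q|}{\ell}+\ell\int_qr_q^2 .
$$
We sum over $q$, $Q$ and $j$, and use \eqref{e42}, \eqref{e32} and \eqref{e33}. This gives
$$
\int_{\Omega'}|\nabla U|\le\frac{C|\Omega|}\ell+C\ell^3e^{2C_2\ell}\big(\delta|\Omega|+\delta^{-1}\|\nabla\mu_0\|^2\big).
$$
Choose $C_1=2C_2+1$. Since $|\nabla U|\le C$ and $\|\nabla(u-U)\|\le C\|\nabla\mu_0\|$, this estimate and \eqref{e41} give the required bound for $\|\nabla u\|^2$.

{\bf Step 3.} The function $g=(F'')_-$ is bounded and Lipschitz. Testing the stability of $Q$ with $\chi g(u)$, we find
$$
\int_{Q'}g(u)^3\le\int_Q|\nabla(\chi g(u))|^2+\delta\int_Qg(u)^2\le C\int_Q|\nabla u|^2+C\delta|Q| .
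$$
We sum over the stable cubes, and use Step 2 and \eqref{e41}.
\end{proof}

We can now reduce \eqref{main} to the following claim. For some $\beta>0$ and all large $T$,
\begin{equation}\label{claim}
\mathcal D_T+\frac1{T|\Omega|}\int_T^{2T}\E N(\phi(t_0),T^{-\beta})\,dt_0\le CT^{-2\beta}.
\end{equation}
Indeed, let $\ell$ be the largest integer with $e^{C_0\ell}\le\min\{L,T^\beta\}$. If $\ell\ge3$ and $T$ is large, Lemma \ref{L42} and \eqref{claim} bound the left side of \eqref{main} by $C/\ell+CT^{-\beta}$. Otherwise $\min\{T,L\}\le C$, and \eqref{main} follows from \eqref{e31} and \eqref{e33}.

\section{Coarsening in 2D and 3D}

In this section we prove Theorem \ref{T1}. Fix $t_0\in[T,2T]$ with $\E D(t_0)<\infty$. Put $n=\lceil t_0\rceil$ and $u=\phi(t_0)$. The objects of Section 4, including $\U$ and $N=N(u,\lambda)$, are then $\mathcal F_n$-measurable. In Steps 1 and 2 we condition on $\mathcal F_n$.

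{\bf Step 1.} For $\xi\in\U$ consider the centered Gaussian variable
$$
Z(\xi)=\int_0^1(\zeta_{n+1},e^{-s\Lambda}\xi)\,ds,\qquad\text{and put}\quad[\xi,\xi']=\E Z(\xi)Z(\xi').
$$
We have $\E(\zeta_{n+1},\xi)^2=\sum_k(1+\kappa_k)^{-4}\kappa_k(\xi,e_k)^2$. Since $\|\Delta\xi\|\le C\|\nabla\xi\|$ on $\U$, Jensen's inequality shows that this lies between $c\|\nabla\xi\|^2$ and $\|\nabla\xi\|^2$. Also $c\le\int_0^1e^{-s\Lambda}ds\le1$. Therefore
\begin{equation}\label{e51}
c|\xi|_\A^2\le[\xi,\xi]\le|\xi|_\A^2,\qquad Z(\xi)=[G,\xi],
\end{equation}
where $G$ is a standard Gaussian vector in $(\U,[\cdot,\cdot])$.

{\bf Step 2.} We replace $G$ by a vector that is bounded in space. Divide $\Omega$ into boxes $q$ with sides in $[1,2]$, and define the seminorms
$$
m_q(\xi)=\sup_{s\ge0}\ \sup_q\Big(|e^{-s\Lambda}\xi|+|\A e^{-s\Lambda}\xi|+|Y[e^{-s\Lambda}\xi]|\Big).
$$
We have $e^{-s\Lambda}=I-\int_0^s\Lambda e^{-r\Lambda}dr$ and $\Lambda e^{-r\Lambda}\le Ce^{-\lambda r}$. Lemma \ref{L41} and Lemma \ref{L21} (III) therefore give $\E m_q(G)\le C\lambda^{-2}$.

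Let $M\ge2C\lambda^{-2}$ and $\mathcal C=\{\xi\in\U:\ m_q(\xi)\le M\text{ for all }q\}$. By Markov's inequality and Lemma \ref{L21} (I),
$$
\PP(G\in\mathcal C)\ge\exp\big(-C|\Omega|\lambda^{-2}M^{-1}\big).
$$
By Lemma \ref{L21} (II) and Jensen's inequality, $\E\operatorname{dist}(G,\mathcal C)^2\le C|\Omega|\lambda^{-2}M^{-1}$.

Let $\xi^0$ be the point of $\mathcal C$ nearest to $G$. It is a Borel function of $(u,\zeta_{n+1})$, it is odd in $\zeta_{n+1}$, and $[\xi^0,\xi^0]\le[G,G]$. Since $[G,\xi^0]\ge\frac12[G,G]-\frac12\operatorname{dist}(G,\mathcal C)^2$,
\begin{equation}\label{e52}
\E Z(\xi^0)\ge\tfrac12N-C|\Omega|\lambda^{-2}M^{-1}.
\end{equation}

{\bf Step 3.} For $t\ge n$ put
$$
\xi=e^{-(t-n)\Lambda}\xi^0,\qquad\eta=\A\xi,\qquad Y=Y[\xi],\qquad w=\phi(t)-u .
$$
Then $\xi_t=H\eta$ and $|\xi|+|\eta|+|Y|\le M$. Since $\vv$ and $Y$ are divergence free and tangent to $\partial\Omega$,
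$$
\begin{aligned}
(\vv\cdot\nabla\phi,\xi)&=(\vv,Y)+(\xi\vv,\nabla(\phi-U))\\
&=\gamma(\mu,Y\cdot\nabla U)+\gamma(\mu,Y\cdot\nabla(\phi-U))+(\xi\vv,\nabla(\phi-U)).
\end{aligned}
$$
Moreover $(\nabla\mu,\nabla\xi)+\gamma(\mu,Y\cdot\nabla U)=(\mu,\eta)$, and
$$
\mu=\mu_0+Hw+\mathcal R,\qquad\mathcal R=h(\phi)-h(u)-h'(u)w .
$$
The terms linear in $w$ cancel in the weak formulation, and we obtain
\begin{equation}\label{e53}
\frac{d}{dt}(w,\xi)=(S,\xi)-(\mu_0,\eta)-\mathcal E,
\end{equation}
where
$$
\mathcal E=(\mathcal R,\eta)+(\xi\vv,\nabla(\phi-U))+\gamma(\mu,Y\cdot\nabla(\phi-U)).
$$
We have $|\mathcal R|\le C\min\{w^2,|w|\}$. Write $\phi-U=\phi^\sharp+z$ with $z=\phi^\flat-u^\flat$. As $\mu=a\phi^\sharp-\Delta\phi^\sharp$, integration by parts gives
$$
(\mu,Y\cdot\nabla(\phi-U))=-(\Delta\phi^\sharp,Y\cdot\nabla\phi^\sharp)-(z,Y\cdot\nabla\mu).
$$
Consequently, by \eqref{e32} and \eqref{e34},
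\begin{equation}\label{e54}
|\mathcal E|\le CM\big(\I(w)+D\big).
\end{equation}

{\bf Step 4.} We integrate \eqref{e53} over $[n,n+\tau]$, where $1\le\tau\le T$, and take full expectations. The terms $(w(n),\xi^0)$ and $(\mu_0,\eta)$ have mean zero, because they are odd in $\zeta_{n+1}$ and $w(n),\mu_0$ are $\mathcal F_n$-measurable. For $t\ge n+1$ the term $(S,\xi)$ has mean zero by Definition \ref{D} (iii). The interval $[n,n+1)$ contributes $\sigma_{n+1}\E Z(\xi^0)$. By Lemma \ref{L41} and \eqref{e31},
$$
\E|(w,\xi)(n+\tau)|\le C\lambda^{-1}e^{-\lambda\tau}T^{1/2}|\Omega| .
$$
We now use \eqref{e52}, \eqref{e54} and $\sigma_{n+1}\ge cT^{-p}$. Averaging over $t_0$ with the help of \eqref{e35}, we get
$$
\frac1{T|\Omega|}\int_T^{2T}\E N(\phi(t_0),\lambda)\,dt_0\le\frac{C}{\lambda^2M}+CT^p\Big(M\tau^3\mathcal D_T+\lambda^{-1}e^{-\lambda\tau}T^{1/2}\Big).
$$
Let $20\beta=\min\{1,2p\}-p$. This is positive, and $T^p\mathcal D_T\le CT^{-20\beta}\log T$. Choose
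$$
\lambda=T^{-\beta},\qquad\tau=T^{2\beta},\qquad M=T^{6\beta}.
$$
For large $T$ the right side above is at most $CT^{-4\beta}$. This proves \eqref{claim}, and Theorem \ref{T1} follows.

\section{Stretched exponential sources}

We turn to Theorem \ref{T2}, so $\gamma=0$ and $\A=-\Delta$. Let $T$ be large, and put
$$
\tau=T^{1/100},\quad\lambda=\tau^{-1/2},\quad\theta=\tau^{-3},\quad\varepsilon=e^{-\lambda\tau},\quad k=T^{-23/100}|\Omega| .
$$
Let $t_0,n,u,N,G$ be as in Section 5. We shift time so that $n$ becomes $0$, and call a realization \emph{slow} if
$$
\int_0^\tau\I(\phi(t)-u)\,dt\le T^{-1/2}|\Omega|\qquad\text{and}\qquad\|\phi(\tau)-u\|^2\le T|\Omega| .
$$
By \eqref{e31}, \eqref{e35} and Markov's inequality,
\begin{equation}\label{e61}
\frac1T\int_T^{2T}\PP(\text{not slow})\,dt_0\le CT^{-47/100}.
\end{equation}

{\bf Step 1.} Given $\mathcal F_n$, write $\zeta_{n+1}=\zeta^\perp+\Theta G$, where $\zeta^\perp$ is independent of $G$ and $\Theta g=\E(\zeta_{n+1}[G,g])$. The Cauchy-Schwarz inequality and \eqref{e51} give
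\begin{equation}\label{e62}
\|\Theta g\|^2+\|\Theta g\|_{-1}^2\le C[g,g],\qquad\int_0^1(\Theta g,e^{-t\Lambda}g)\,dt=[g,g].
\end{equation}
We condition on $\mathcal F_n$, on $\zeta^\perp$ and on all later $\zeta_m$. By uniqueness, the solution is then a function of $G$ alone.

Divide $\Omega\times(0,\tau)$ into cells $K=q\times J$, where $q$ is a box with sides in $[\theta,2\theta]$ and $J$ is an interval with length in $[\theta^4,2\theta^4]$. There are at most $Tk$ cells. Choose $\rho_q\in C_c^\infty(q)$ with integral one and $|\nabla^j\rho_q|\le C\theta^{-d-j}$ for $j\le3$. Put $f_K=|J|^{-1}\int_J(f,\rho_q)\,dt$. Call $K$ \emph{active} if
$$
\int_K\min\{|\phi-u|^2,|\phi-u|\}>\theta^2|K| .
$$
A slow realization has at most $\theta^{-d-6}T^{-1/2}|\Omega|\le k$ active cells. Since $|s|\le1+\min\{s^2,|s|\}$, the sum of $|(\phi-u)_K|$ over them is at most $Ck$.

The \emph{code} of a slow realization is its set of active cells, together with the integers $\lfloor(\phi-u)_K/\varepsilon\rfloor$ on those cells. Counting subsets and lattice points in an $\ell^1$ ball shows that the number of codes is at most
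\begin{equation}\label{e63}
(eT)^k(C/\varepsilon)^k\le e^{Ck\lambda\tau}.
\end{equation}

{\bf Step 2.} Let $G,G'$ give slow solutions $\phi,\phi'$ with the same code. Put $g=G-G'$ and $w=\phi-\phi'$. Then $w$ has mean zero, $w(0)=0$, and
$$
w_t=\Delta(Hw+bw)+f,\qquad f=\sigma_{n+1}\mathbf 1_{(0,1)}(t)\,\Theta g,
$$
where $|b|\le C\min\{1,|\phi-u|+|\phi'-u|\}$. We use the abbreviations
$$
\|w\|_*^2=\int_0^\tau e^{-2\lambda t}\|w\|^2dt,\qquad
\Gamma=\sigma_{n+1}[g,g]^{1/2},\qquad
\varepsilon_1=\lambda^{-1}\varepsilon\sqrt{T|\Omega|}.
$$
For $\xi=e^{-t\Lambda}g$ we have $\frac d{dt}(w,\xi)=(f,\xi)-(bw,\A\xi)$. Integration over $(0,\tau)$, with \eqref{e62} and Lemma \ref{L41}, gives
\begin{equation}\label{e64}
\Gamma\le C\sqrt\tau\,\|bw\|_*+C\varepsilon_1 .
\end{equation}

{\bf Step 3.} Split $w=w_++w_-$, where $w_+\in\A\U$ and $w_-$ belongs to the growth rates below $\lambda$. This splitting is orthogonal for $\|\cdot\|_{-1}$ and for $H$. We have
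$$
(Hw_-,w_-)\ge-\lambda\|w_-\|_{-1}^2,\qquad(Hw_-,w_-)\ge\tfrac12\|\nabla w_-\|^2-C\|w_-\|_{-1}^2 .
$$
Combine these with weights $1-\tau^{-1}$ and $\tau^{-1}$ in the $H^{-1}$ energy identity. Using $\|w_-\|^2\le\|w_-\|_{-1}\|\nabla w_-\|$, we find
$$
\frac d{dt}\|w_-\|_{-1}^2+\frac1{2\tau}\|\nabla w_-\|^2\le\Big(2\lambda+\frac C\tau\Big)\|w_-\|_{-1}^2+C\tau\big(\|bw\|^2+\|f\|_{-1}^2\big).
$$
Gronwall's inequality gives $\|w_-\|_*+\|\nabla w_-\|_*\le C\tau(\|bw\|_*+\Gamma)$.

For the other part, Lemma \ref{L41} gives $\|w_+\|_{H^1}\le C\|w_+\|_{-1}\le C\lambda^{-1}\|w\|$ and
$$
\frac d{dt}\|w_+\|_{-1}\ge\lambda\|w_+\|_{-1}-C\big(\|bw\|+\|f\|_{-1}\big).
$$
Integrating backward from $\tau$, we get $e^{-\lambda t}\|w_+\|_{-1}\le C\varepsilon_1+C\sqrt\tau(\|bw\|_*+\Gamma)$. Altogether,
\begin{equation}\label{e65}
\|w\|_*+\|\nabla w\|_*\le C\tau\big(\|bw\|_*+\Gamma+\varepsilon_1\big).
\end{equation}

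{\bf Step 4.} On a cell $K=q\times J$ the equation gives
$$
\Big|\frac d{dt}(w,\rho_q)\Big|\le C\theta^{-d/2}\big(\theta^{-3}\|\nabla w\|_{L^2(q)}+\theta^{-2}\|w\|_{L^2(q)}+\|f\|_{L^2(q)}\big).
$$
Poincar\'e's inequality in space and in time then yields
$$
\|w-w_K\|_{L^2(K)}\le C\theta\big(\|\nabla w\|_{L^2(K)}+\|w\|_{L^2(K)}+\|f\|_{L^2(K)}\big).
$$
If $K$ is active, then $|w_K|\le\varepsilon$, because the codes agree. If it is not active, then
$$
\int_Kb^2w_K^2\le C\theta^2|K|w_K^2\le C\theta^2\int_Kw^2 .
$$
We sum over the cells and use \eqref{e65}. This gives
$$
\|bw\|_*\le C\theta\big(\|w\|_*+\|\nabla w\|_*+\Gamma\big)+C\varepsilon_1\le C\tau^{-2}\big(\|bw\|_*+\Gamma\big)+C\varepsilon_1 .
$$
For large $T$, this and \eqref{e64} imply $\Gamma\le C\sqrt\tau\,\varepsilon_1$.

{\bf Step 5.} Suppose that $N\ge T^{-1/5}|\Omega|$. We have $\lambda\tau=T^{1/200}$ and $\sigma_{n+1}\ge\sigma\exp(-(4T)^{1/300})$. By Step 4, the vectors $G$ with a given code lie in a ball of radius $e^{-\lambda\tau/2}\sqrt N$. The Gaussian measure of such a ball is at most $(\sqrt e\,e^{-\lambda\tau/2})^N$. Since $k\le T^{-3/100}N$ and $N\ge1$, it follows from \eqref{e63} that the conditional probability of being slow is at most $e^{-\lambda\tau/4}$. Therefore
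$$
\E N\le T^{-1/5}|\Omega|+C|\Omega|\big(\PP(\text{not slow})+e^{-\lambda\tau/4}\big).
$$
With \eqref{e61}, this proves \eqref{claim} for $\beta=1/200$. The proof of Theorem \ref{T2} is complete.

\section{Long-time dynamics in the spinodal region}

We prove Theorem \ref{T3}. Here $\sum\sigma_n^2<\infty$, so \eqref{e31} is uniform in time.

{\bf Step 1.} We have $\phi(t)=\bar\phi+\nabla\cdot X(t)$, where
$$
X(t)=X^0+\int_0^t\big(\nabla\mu-\phi\vv+\nabla\Delta^{-1}S\big)\,ds .
$$
Let $\delta(t)^2=|\Omega|^{-1}\E(D+\|S\|_{-1}^2)$. Then $\int_0^\infty\delta^2dt\le C$ and $\langle|X(t)|\rangle\le C+C\int_0^t\delta\,ds$. By Hardy's inequality,
\begin{equation}\label{e71}
\int_1^\infty\Big(\frac{\langle|X|\rangle^2}{t}+t\delta^2\Big)\frac{dt}t\le C .
\end{equation}
For $r=\sqrt t\ge1$ define
$$
\omega=|\nabla\phi|^2+|\Delta\phi|^2+\big(F''(\phi)_-\big)^3+\frac{|X|}r+r^2\big(|\nabla\mu|^2+|\nabla\phi^\sharp|^2+|\nabla^2\phi^\sharp|^2\big).
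$$
Note that $\|\Delta\phi\|^2=(\nabla\mu,\nabla\phi)-\int_\Omega F''(\phi)|\nabla\phi|^2$. We apply \eqref{main} on dyadic intervals, and use \eqref{e32} and \eqref{e71}. For $L\ge T\ge2$ this gives
\begin{equation}\label{e72}
\frac1{\log T}\int_1^T\langle\omega\rangle\frac{dt}t\le\frac C{\sqrt{\log T}} .
\end{equation}

{\bf Step 2.} We claim that for all $B,\varepsilon>0$ there is $\theta>0$ with the following property. If $q\subset\Omega$ is a box with sides in $[r,2r]$, then
\begin{equation}\label{e73}
\int_q\phi^2\le B|q|\quad\text{and}\quad\int_q\omega\le\theta|q|\qquad\text{imply}\qquad\int_q\big||\phi|-1\big|\le\varepsilon|q| .
\end{equation}
Otherwise take counterexamples with $\theta\to0$, map their boxes onto the unit cube, and pass to subsequences. We suppress the index, and derivatives still refer to the original variables.

Since $X/r\to0$ in $L^1$, we have $\phi\rightharpoonup\bar\phi$ in $L^2$. By Poincar\'e's inequality, $\mu$ and $F'(\phi)=\mu+\Delta\phi$ converge in $L^2$ to a constant $m$. Since $a|s|\le|F'(s)|+C$, the distance from $\phi$ to the finite set $\{F'=m\}$ tends to zero in $L^2$. A root in the open spinodal interval carries no measure in the limit, because $F''(\phi)_-\to0$. The mean $\bar\phi$ lies in that interval. Hence there are two roots $s_-\le-\sqrt3/3$ and $s_+\ge\sqrt3/3$, which both carry positive measure and together carry all of it.

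Next, the function $\Pi=\mu\phi-F(\phi)-\frac12|\nabla\phi|^2$ satisfies
$$
\nabla\Pi=\phi\nabla\mu-\nabla\cdot(\nabla\phi\otimes\nabla\phi).
$$
On the unit cube, $r\phi\nabla\mu\to0$ in $L^1\subset W^{-1,5/4}$. Also $\nabla\phi\to0$ in $L^{5/2}$. Indeed, $\nabla\phi^\flat$ is bounded and tends to zero in $L^2$, while $\nabla\phi^\sharp\to0$ in $H^1$ of the unit cube. The Ne\v{c}as inequality $\|\Pi-\bar\Pi\|_{L^{5/4}}\le C\|\nabla\Pi\|_{W^{-1,5/4}}$, applied on that cube, shows that $\Pi$ is asymptotically constant. Therefore
$$
ms_+-F(s_+)=ms_--F(s_-).
$$
As a function of $m$, the difference of the two sides has derivative $s_+-s_->0$ and vanishes at $m=0$. Thus $m=0$ and $s_\pm=\pm1$. This contradicts the choice of the sequence and proves \eqref{e73}.

{\bf Step 3.} For $1\le t\le T\le L$, divide $\Omega$ into boxes with sides in $[r,2r]$. The boxes on which a hypothesis of \eqref{e73} fails have expected volume fraction at most $C/B+\langle\omega\rangle/\theta$. Since $\langle\phi^2\rangle\le C$, the Cauchy-Schwarz inequality gives
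$$
\big\langle\,\big||\phi|-1\big|\,\big\rangle\le\varepsilon+C\big(B^{-1}+\theta^{-1}\langle\omega\rangle\big)^{1/2}.
$$
We average with respect to $dt/t$ and use \eqref{e72}. Letting $T\to\infty$, and then $B\to\infty$ and $\varepsilon\to0$, we obtain Theorem \ref{T3}.

\section{Conclusion}

For the Cahn-Hilliard-Hele-Shaw system in 2D and 3D we have shown that: 1) a random source decaying like $t^{-p}$, $0<p<1$, forces the length of the pattern to grow at least logarithmically, for all data and uniformly in large domains; 2) without flow, a source decaying like $\exp(-t^{1/300})$ suffices; and 3) a mixture in the spinodal region separates into the pure phases.

Several questions are not settled here. We have not treated the unforced system with random initial data, and the expected law $t^{1/3}$ for typical data remains open. Our estimates are averaged in time, and the source does not enter the equation for $\nabla\cdot\vv$. The proofs use the quadratic growth in \eqref{F}, so the quartic potential is covered only after a change at large values of $|\phi|$. Finally, the results say nothing about global regularity of the system with flow in 3D.

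\end{document}
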